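\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cond}[2]{\begin{equation}\label{#1}
\parbox{0.88\textwidth}{#2}\end{equation}}
\newcommand{\refitem}{\par\smallskip\noindent\hangindent=24pt}

\title{An Ordinal Proof of Green's Theorem on Liberalism and Unanimity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mill would let a group make any change that its members want and that injures
the interest of no outsider. Green gave ordinal and topological conditions
under which these changes are exactly the Pareto improvements. His proof
constructs additive utilities, aligns their scales across agents, and studies
the cones that they generate. Here the theorem is proved without any of those
steps, by considering a permissible change with the fewest dissenters. Some
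hypotheses turn out to be unnecessary, and a gap in the original treatment of
continuity is closed.
\end{abstract}

\maketitle

\section{Introduction}

A person can dislike a change without being injured by it. Mill (1859) held
that dislike alone gives no title to obstruct the change, whereas Pareto's
criterion gives a veto to anyone who objects. The two standards would
therefore seem to disagree often. Green (2019, theorem 2), in a paper first
circulated in 1994, showed that they can agree completely. His principal
assumptions are that agents are nonpaternalistic and that they concur about
the relative sizes of gains in any one person's interest.

Green's proof is the only one that I know. It passes through fifteen lemmas.
It invokes Debreu's (1960) theorem on additive measurement to write each
agent's utility as a sum, shows that different agents' summands are affinely
related, inverts the resulting matrix, and applies a theorem on extreme rays
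of convex cones.

The proof given here works with the preference orderings themselves. Suppose
that some change permitted by Mill has dissenters, and choose one with as few
as possible. Raise everybody's interest gradually until the dissent ends. By
minimality the dissenters all give way at the same point, and they judge alike
every small departure from that point. But agents who concur about gains in
interest, and who judge alike near one point, must have identical preferences.
Green's assumptions exclude identical agents, so there is just one dissenter.
A lone dissenter is exactly what nonpaternalism forbids.

Section \ref{sec:main} carries out this argument, after section
\ref{sec:linear} has illustrated its first step on Green's preliminary, linear
theorem. What remains is to check that utility is continuous as a function of
the levels of interest. That takes one paragraph when the state space is a
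cartesian product. Under Green's alternative topological hypothesis it takes
longer, because the homeomorphism on which he relies need not exist (see
section \ref{sec:examples}). Both cases are treated in section
\ref{sec:cont}. Beyond elementary topology, the only result quoted is the
existence of a continuous ordinal utility function, which Green also uses.

\section{The model and the hypotheses}\label{sec:model}

There are agents $1,\dots,n$ and a topological space $X$ of social states.
Agent $j$ has an interest relation $W_j$ and a preference relation $R_j$ on
$X$. Their strict parts are $V_j$ and $P_j$, and their symmetric parts are
$E_j$ and $I_j$. All of the conditions in this section are Green's, and each
applies to every agent.\footnote{Conditions \eqref{order}--\eqref{nonpat} bear
his numbers. Condition \eqref{top} combines his (5) and (6), and
\eqref{prod}--\eqref{unamb} are his (10)--(13). Conditions \eqref{sep},
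\eqref{dc}, \eqref{card} and \eqref{lhc} are his (4), (25), (27) and (7), and
\eqref{cart} is the structure described in his lemma 7. His (25) is printed
with weak inequalities between levels of interest. Only the case of equality,
which is \eqref{dc}, is assumed here.}
\cond{order}{$W_j$ is reflexive and transitive; $R_j$ is complete and
transitive.}
\cond{based}{\emph{Preferences are based on interests.} If $xE_gy$ for all
$g\ne j$, then $xW_jy\iff xR_jy$.}
\cond{nonpat}{\emph{Nonpaternalism.} If $xW_jy$, and $xR_gy$ for all $g\ne j$,
then $xR_jy$.}
\cond{top}{$X$ is connected and separable, and $W_j$ and $R_j$ are closed in
$X^2$.}
\cond{prod}{\emph{Product structure.} For any states $x^1,\dots,x^n$, some
state $y$ has $yE_jx^j$ for all $j$.}
\cond{idint}{\emph{Idiosyncratic interest.} Some $x$ and $y$ have $xV_jy$ and
$xE_gy$ for all $g\ne j$.}
\cond{idpref}{\emph{Idiosyncratic preferences.} Some $x$ and $y$ have $xP_jy$
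and $xI_gy$ for all $g\ne j$.}
\cond{unamb}{\emph{Unambiguous improvement.} Some $x$ and $y$ have $xV_gy$ and
$xP_gy$ for all $g$.}

The other conditions are easier to read in coordinates. A theorem of Eilenberg
(1941) and Debreu (1954) states that a complete, transitive, closed relation
$R$ on a connected separable space has a continuous representation, that is, a
continuous real function $p$ with $xRy\iff p(x)\ge p(y)$. The following
application of it repeats the reasoning of Green's lemmas 1 and 6.

\begin{lemma}\label{lem:coord}
Assume \eqref{order}, \eqref{based} and \eqref{top}--\eqref{idint}. Then $W_j$
and $R_j$ have continuous representations $v_j$ and $p_j$. For any such
representations, $v=(v_1,\dots,v_n)$ maps $X$ onto a product $D=\prod_jD_j$ of
nondegenerate intervals, and $p_j=f_j\circ v$ for some $f_j:D\to\R$.
\end{lemma}

\begin{proof}
Given $x$ and $y$, take $z$ with $zE_jx$ and $zE_gy$ for all $g\ne j$. Since
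$R_j$ compares $z$ with $y$, so does $W_j$, by \eqref{based}. Hence $W_j$
compares $x$ with $y$. Thus $W_j$ is complete, and the representations exist.
The set $D_j=v_j(X)$ is an interval by \eqref{top} and is nondegenerate by
\eqref{idint}, and $v(X)=D$ by \eqref{prod}. Finally, $v(x)=v(y)$ implies
$xI_jy$ by \eqref{based}.
\end{proof}

Points of $D$ will be called \emph{profiles}, and preferences will be regarded
as relations between profiles. The set $D$ has the Euclidean topology and the
coordinatewise order. When a coordinate $j$ has been singled out, $(a,\alpha)$
is the profile with $j$th coordinate $a$ and remaining coordinates $\alpha$.
Let $N(i)$ be the set of coordinates on which $f_i$ actually depends.
\cond{sep}{\emph{Separability.} If two profiles agree in certain coordinates,
an agent's ranking of them is unaffected by changing those common values.}
\cond{dc}{\emph{Double cancellation.} Suppose that, for some $j\ne i$, the
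inequalities $x_i\ge y_i$ and $x_j\ge y_j$ together imply $xR_iy$. Then,
showing only these two coordinates, $(a,t)R_i(s,d)$ and $(s,b)R_i(c,t)$ imply
$(a,b)R_i(c,d)$.}
\cond{card}{\emph{Interest cardinality.} Single out any $j\in N(h)\cap N(i)$.
If $(a,\alpha)R_h(c,\beta)$, $(d,\beta)R_h(b,\alpha)$ and
$(c,\beta')R_i(a,\alpha')$, then $(d,\beta')R_i(b,\alpha')$.}
In \eqref{card}, agent $h$ reveals that a move from $b$ to $d$ does at least
as much for $j$ as a move from $a$ to $c$, and agent $i$ is required to
concur. Lastly, there are two alternative hypotheses about the space of
states.
\cond{cart}{$X$ is a topological product $\prod_jX_j$, and states with the
same $j$th component are related by $E_j$.}
\cond{lhc}{$E_j$ is lower hemicontinuous. That is, for every open
$Z\subseteq X$, the saturation $\{x: xE_jz\text{ for some }z\in Z\}$ is open.}

Call $x$ a \emph{liberal successor} of $y$ if there is a coalition $C$ such
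that $xR_iy$ for all $i\in C$, $xP_iy$ for some $i\in C$, and $xW_ky$ for all
$k\notin C$. Call $x$ \emph{Pareto superior} to $y$ if $C$ can be taken to be
the whole community. Green's main theorem asserts that the two relations
coincide under \eqref{order}--\eqref{card} together with either \eqref{cart}
or \eqref{lhc}.

Say that a pair $(x,y)$ is \emph{admissible} if every agent $i$ has $xR_iy$ or
$xW_iy$, and that $k$ \emph{dissents} from the pair if $yP_kx$. Pareto
superiority implies liberal succession by definition. Conversely, a liberal
succession is an admissible pair in which somebody strictly prefers $x$. So
the task is to prove that \emph{no admissible pair has a dissenter}.

\section{Coincidence of the criteria: the linear case}\label{sec:linear}

The first result contains Green's theorem 1. It will not be used later, but it
shows the method in its simplest form.

\begin{theorem}\label{thm:linear}
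Assume \eqref{order}--\eqref{unamb}, and suppose that the continuous
representations can be chosen so that $(p_1,\dots,p_n)=Av+\kappa$ for a matrix
$A$ and a vector $\kappa$. Then liberal succession is the same relation as
Pareto superiority.
\end{theorem}

\begin{proof}
Since $D$ has an interior point, every $q\in\R^n$ is a positive multiple of a
difference of profiles. So \eqref{nonpat} says that $(Aq)_k\ge0$ whenever
$q_k\ge0$ and $(Aq)_g\ge0$ for all $g\ne k$.

Let $(x,y)$ be an admissible pair of profiles with a dissenter, and put
$d=x-y$. By \eqref{unamb}, there is a vector $u$ such that $u$ and $Au$ are
strictly positive. Take the least $t$ with $A(d+tu)\ge0$. Then $t>0$, and some
coordinate $k$ of $A(d+tu)$ is zero. Hence $(Ad)_k<0$, so $d_k\ge0$ by
admissibility, and $(d+tu)_k>0$. By \eqref{idpref}, there is a vector $e$ such
that $Ae$ is the $k$th unit vector. For small $\varepsilon>0$, the vector
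$q=d+tu-\varepsilon e$ contradicts the preceding paragraph.
\end{proof}

Moving along a positive vector until a last inequality becomes tight is a
familiar device from the theory of $M$-matrices. For that theory and its
nonlinear extensions, see Fiedler and Pt\'ak (1962) and Mor\'e and Rheinboldt
(1973). Related matrix conditions have been applied to interdependent
utilities by Bergstrom (1999) and by Heifetz, Minelli and Polemarchakis
(2023). These works begin with numerical functions. In the proof above,
linearity made the single comparison supplied by \eqref{idpref} available at
every place and on every scale. Lemma \ref{lem:local} below does this job
ordinally.

\section{Local agreement and the fewest dissenters}\label{sec:main}

Conditions \eqref{order}--\eqref{idint} and \eqref{card} are assumed
throughout this section and the next. The substitution that proves the next
lemma is the one in Green's lemma 12.

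\begin{lemma}\label{lem:mono}
For every agent $h$, $h\in N(h)$, and $f_h$ is strictly increasing in each
coordinate belonging to $N(h)$.
\end{lemma}

\begin{proof}
By \eqref{based}, each $f_j$ is strictly increasing in coordinate $j$. If
$j\in N(h)$ and $j\ne h$, apply \eqref{card} with $i=j$, $c=a$ and
$\alpha=\beta=\alpha'=\beta'$. It says that $(d,\alpha)R_h(b,\alpha)$ implies
$(d,\alpha)R_j(b,\alpha)$, and hence $d\ge b$.
\end{proof}

Condition \eqref{card} is an interpersonal version of the trade-off conditions
of measurement theory (see Wakker 1989). It is usually employed to build a
common scale. Here it merely carries agreement from one profile to another.

\begin{lemma}\label{lem:local}
Let $f_h$ and $f_i$ be continuous, and let $w$ be an interior profile. If
$zR_hw\iff zR_iw$ for all $z$ near $w$, then $R_h=R_i$.
\end{lemma}

\begin{proof}
Slightly lowering one coordinate of $w$ shows, by lemma \ref{lem:mono}, that
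$N(h)$ and $N(i)$ are the same set $N$. Say that $i$ \emph{follows} $h$ at a
profile $u$ if $zR_hu$ implies $zR_iu$ for all profiles $z$ near $u$.

Single out a coordinate $j$, and suppose that $i$ follows $h$ at $(a,\alpha)$,
where $a$ is interior to $D_j$. Then $i$ follows $h$ at $(b,\alpha)$ for every
$b\in D_j$. This is immediate if $j\notin N$. If $j\in N$, let $(d,\beta)$ be
near $(b,\alpha)$, with $(d,\beta)R_h(b,\alpha)$. By lemma \ref{lem:mono} and
the intermediate value theorem, some $c$ near $a$ has
$(c,\beta)I_h(a,\alpha)$. Hence $(c,\beta)R_i(a,\alpha)$, and \eqref{card}
gives $(d,\beta)R_i(b,\alpha)$, as required. Starting from $w$ and changing
each coordinate once, we find that $i$ follows $h$ at every profile.

Now suppose that $xR_hy$ but $yP_ix$. In the closed box with opposite corners
$x$ and $y$, the profiles $z$ with $xR_hz$ and $zR_iy$ form a compact set
containing $y$. Take a member $z$ nearest to $x$. Since $zP_ix$, some $j\in N$
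has $z_j>x_j$. Since $xR_hz$, some $k\in N$ then has $z_k<x_k$. Lower $z_j$
and raise $z_k$ by small amounts that leave $h$ indifferent. The new profile
$z'$ has $z'R_iz$, because $i$ follows $h$ at $z$. So $z'$ belongs to the same
set and is nearer to $x$, a contradiction. Thus $R_h\subseteq R_i$, and the
reverse inclusion holds by symmetry.
\end{proof}

\begin{proposition}\label{prop:main}
If every $f_i$ is continuous and no two agents have the same preference
relation, then no admissible pair has a dissenter.
\end{proposition}

\begin{proof}
Suppose that $(x,y)$ is an admissible pair of profiles with a dissenter. For
each $g$ with $x_g\le y_g$, slightly raise $x_g$ or lower $y_g$; one of these
is possible because $D_g$ is nondegenerate. The dissenter remains, and by
lemma \ref{lem:mono} every agent $g$ now has $x_g>y_g$ or $xP_gy$. These are
open conditions, so $x$ and $y$ can be moved into the interior of $D$. Among
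admissible pairs of interior profiles that have dissenters, choose $(x,y)$ so
that the set $T$ of dissenters is as small as possible.

If $z\ge x$ is interior, then $(z,y)$ is admissible and its dissenters belong
to $T$, by lemma \ref{lem:mono}. By minimality,
\begin{equation}\label{allornone}
zR_ky\text{ holds either for all }k\in T\text{ or for none.}
\end{equation}
Move along a segment from $x$ to an interior profile that exceeds both $x$ and
$y$ in every coordinate. Everybody prefers the endpoint to $y$, so there is a
first point $w$ at which the members of $T$ cease to dissent. By continuity,
$wI_ky$ for all $k\in T$. Also $w$ exceeds $x$ in every coordinate, so
\eqref{allornone} applies to every $z$ near $w$. For such $z$, therefore, the
members of $T$ agree about whether $zR_kw$.

By lemma \ref{lem:local}, they all have the same preferences. So $T$ consists
of one agent $k$. Then $xR_gy$ for all $g\ne k$, and $xW_ky$ by admissibility.
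Nonpaternalism gives $xR_ky$, a contradiction.
\end{proof}

\section{Continuity of preference in the levels of interest}\label{sec:cont}

Each $f_i\circ v$ is continuous on $X$, but proposition \ref{prop:main} needs
$f_i$ to be continuous on $D$.\footnote{Wakker (1991) studies the
corresponding question for a single real coordinate.}

\begin{lemma}\label{lem:cart}
Under \eqref{cart}, every $f_i$ is continuous.
\end{lemma}

\begin{proof}
Each $X_j$ is connected, being a continuous image of $X$. The monotone
function $f_i(\cdot,\alpha)$ on $D_j$ has the same range as $p_i$ has on a
copy of $X_j$. That range is an interval, so $f_i(\cdot,\alpha)$ is
continuous. Joint continuity follows by a standard argument. Starting from
$x$, raise each coordinate that can be raised, one at a time, by so little
that $f_i$ gains less than $\varepsilon$ in all. Lower the coordinates of $x$
in the same way. The two resulting profiles bound a neighborhood of $x$ in $D$
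on which $f_i$ is within $\varepsilon$ of $f_i(x)$.
\end{proof}

This finishes the proof for cartesian products. The next two lemmas concern
the alternative hypothesis, and they assume \eqref{sep}, \eqref{dc} and
\eqref{lhc}.

Fix an agent $i$ and discard the coordinates outside $N(i)$, so that $f=f_i$
is a strictly increasing function of $m=|N(i)|$ variables. Let $f^-(x)$ and
$f^+(x)$ be the lower and upper limits of $f$ at $x$, the value at $x$ being
included, and put $J(x)=[f^-(x),f^+(x)]$. The function $f^-$ is lower
semicontinuous and $f^+$ is upper semicontinuous. Continuity at $x$ means that
$J(x)$ is a single point.

\begin{lemma}\label{lem:gap}
If $x\le y$ and $x\ne y$, then $f^+(x)<f^-(y)$.
\end{lemma}

\begin{proof}
This is clear if $m=1$, so let $m\ge2$. Single out a coordinate $j$ and fix
$a\in D_j$. Write $f(a\pm,\alpha)$ for the one-sided limits in this
coordinate, reading $f(a,\alpha)$ if $D_j$ ends on the side in question.

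If $a$ is not the top of $D_j$, then an open set $Z\subseteq X$ that meets
$\{v_j=a\}$ also meets $\{v_j>a\}$. Otherwise the closed set $\{v_j\le a\}$
would be the union of $\{v_j<a\}$ and the saturation of $Z$. It would then be
open by \eqref{lhc}, and would disconnect $X$. Let $\beta$ exceed $\alpha$ in
every coordinate, and apply this remark to the set of states with
$p_i<f(a,\beta)+\varepsilon$ and $v_g>\alpha_g$ for all $g\ne j$. It yields
$f(a+,\alpha)\le f(a,\beta)$. Symmetrically, $f(a,\alpha)\le f(a-,\beta)$.
Using a point between $\alpha$ and $\beta$, we get
$f(a+,\alpha)\le f(a-,\beta)$. So, as $\alpha$ runs along a segment on which
all coordinates increase, the open intervals $(f(a-,\alpha),f(a+,\alpha))$ are
disjoint, and all but countably many are empty.

Given $k\ne j$ and $b<b'$ in $D_k$, we can therefore choose $\alpha$ with
$b<\alpha_k<b'$ such that $f(\cdot,\alpha)$ is continuous at $a$. Showing only
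coordinates $j$ and $k$, every $a'$ near $a$ satisfies
$f(a,b)<f(a',\alpha_k)<f(a,b')$, and hence
\begin{equation}\label{outweigh}
f(a',b)<f(a,b')\quad\text{and}\quad f(a,b)<f(a',b').
\end{equation}
By \eqref{sep}, this holds for any common values of the other coordinates.
That is, a fixed rise in coordinate $k$ outweighs every small enough move of
coordinate $j$ to or from $a$.

Let $x'$ be obtained from $x$ by raising coordinate $k$, and cut the rise into
$m$ parts. One part covers a small move of coordinate $k$ itself. By
\eqref{outweigh}, the others cover small moves of the other coordinates, one
after another. Thus $f(z)<f(x')$ for $z$ near $x$, and $f(x)<f(z)$ for $z$
near $x'$. In other words, $f^+(x)\le f(x')$ and $f(x)\le f^-(x')$. Finally,
let $x\le y$ with $x_k<y_k$. Raise $x_k$ and lower $y_k$ to obtain $x'$ and
$y'$ with $x'_k<y'_k$. Then $f^+(x)\le f(x')<f(y')\le f^-(y)$.
\end{proof}

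The next proof uses separability when $m\ge3$ and double cancellation when
$m=2$. This division is familiar from Debreu (1960), although no additive
representation is constructed here.

\begin{lemma}\label{lem:cont}
The function $f$ is continuous.
\end{lemma}

\begin{proof}
Write $x\approx y$ if $J(x)$ meets $J(y)$, and $x\gg y$ if $f^-(x)>f^+(y)$.
Three facts will be used.
\begin{itemize}
\item[(a)] A line parallel to an axis contains only countably many
discontinuity points of $f$, since its intervals $J(x)$ are disjoint by lemma
\ref{lem:gap}.
\item[(b)] The relation $x\gg y$ survives small changes of $x$ and $y$, by
semicontinuity. If $x\approx y$, then raising a coordinate of $x$ and lowering
a coordinate of $y$ produces $x'\gg y'$, by lemma \ref{lem:gap}.
\item[(c)] A path from a point where $f\le r$ to a point where $f\ge r$
contains some $z$ with $r\in J(z)$. Otherwise the disjoint open sets
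$\{f^+<r\}$ and $\{f^->r\}$ would disconnect it.
\end{itemize}
It is enough to prove that
\begin{equation}\label{exact}
x\approx y\quad\text{implies}\quad f(x)=f(y).
\end{equation}
Indeed, any $r\in J(x)$ lies between two values of $f$, by monotonicity. The
range of $f$ is the interval $p_i(X)$, so $r=f(y)$ for some $y$. Then
$x\approx y$, and \eqref{exact} gives $r=f(x)$.

Let $x\approx y$ with $x\ne y$. By lemma \ref{lem:gap}, each of $x$ and $y$
exceeds the other in some coordinate. In particular, $m\ge2$.

\smallskip
\emph{The case $m\ge3$.} Suppose first that $x_k=y_k$ for some $k$, and that
$f(x)>f(y)$. Choose $j$ with $x_j>y_j$. By (a), the common $k$th coordinate
can be changed so that both profiles become continuity points. The strict
inequality survives this change by \eqref{sep}. It then survives a small fall
in $x_j$ and a small rise in $y_j$, and by \eqref{sep} it survives restoring
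the $k$th coordinate. This contradicts (b). By symmetry, \eqref{exact} holds
for profiles that share a coordinate.

If $x$ and $y$ share no coordinate, we may suppose that $S=\{j:x_j<y_j\}$ has
at least two members. Travel from the coordinatewise minimum of $x$ and $y$ to
their coordinatewise maximum by raising first one coordinate in $S$, then
those outside $S$, and then the rest of $S$. Every point of this path shares a
coordinate with $x$ and a coordinate with $y$. Take $r\in J(x)\cap J(y)$. By
lemma \ref{lem:gap} and (c), some $z$ on the path has $r\in J(z)$. Hence
$f(x)=f(z)=f(y)$.

\smallskip
\emph{The case $m=2$.} We begin with two observations, valid for any $a<c$ and
$d<b$.
\begin{itemize}
\item[(d)] For each $s>a$ close enough to $a$, some $t$ with $d<t<b$ has
$(a,t)\approx(s,d)$.
\item[(e)] If $a<s<c$, $d<t<b$, $(a,b)\approx(c,d)$ and $(a,t)\approx(s,d)$,
then $(s,b)\approx(c,t)$.
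\end{itemize}
For (d), fix $t_0$ with $d<t_0<b$. Lemma \ref{lem:gap} gives
$f^+(a,d)<f(s,d)<f(a,t_0)$ for $s>a$ near $a$, and (c) applies to the segment
from $(a,d)$ to $(a,t_0)$. For (e), suppose that $(s,b)\gg(c,t)$. By (b),
after raising $t$ and lowering $s$ slightly we have both $(a,t)\gg(s,d)$ and
$(s,b)\gg(c,t)$. These persist when $b$ is lowered slightly to $b'$ and $d$ is
raised slightly to $d'$. Double cancellation, which applies by lemma
\ref{lem:mono}, gives $f(a,b')\ge f(c,d')$. But $(c,d')\gg(a,b')$ by (b).
Interchanging the two coordinates excludes $(c,t)\gg(s,b)$ in the same way.

Now we may write $x=(a,b)$ and $y=(c,d)$ with $a<c$ and $d<b$. For $s>a$ near
$a$, choose $t(s)$ as in (d). This map is one-to-one. For suppose that
$t(s)=t(s')=t$ with $s<s'$. By (a) and (d), there are $\sigma$ and $\tau$,
with $a<\sigma<s$ and $d<\tau<t$, such that $(\sigma,t)$ is a continuity point
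and $(a,\tau)\approx(\sigma,d)$. Apply (e) to $(a,t)\approx(s,d)$ and to
$(a,t)\approx(s',d)$. It puts $f(\sigma,t)$ in both $J(s,\tau)$ and
$J(s',\tau)$, contrary to lemma \ref{lem:gap}.

By (a), we can therefore choose $s$ and $t=t(s)$ so that $(s,d)$, $(s,b)$,
$(a,t)$ and $(c,t)$ are all continuity points. Then $f(a,t)=f(s,d)$, and
$f(s,b)=f(c,t)$ by (e). Double cancellation, used in both directions, gives
$f(x)=f(y)$.
\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm:main}
Assume \eqref{order}--\eqref{idpref} and \eqref{card}. Assume also either
\eqref{cart}, or else \eqref{sep}, \eqref{dc} and \eqref{lhc}. Then one state
is a liberal successor of another if and only if it is Pareto superior to it.
\end{theorem}

\begin{proof}
Every $f_i$ is continuous, by lemma \ref{lem:cart} or lemma \ref{lem:cont}. By
\eqref{idpref}, no two agents have the same preferences. Proposition
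\ref{prop:main} shows that no admissible pair has a dissenter.
\end{proof}

\section{Two examples and concluding remarks}\label{sec:examples}

Theorem \ref{thm:main} contains Green's theorem 2 in both of its topological
cases. It does not assume an unambiguous improvement. On a cartesian product
it makes no appeal to separability or double cancellation. Moreover,
\eqref{idpref} has served only to ensure that no two agents have the same
preferences.

That last requirement cannot be dropped. Let $X=\R^4$ and $v_j(x)=x_j$, and
put
\[
p_1(x)=p_2(x)=x_1+x_2+x_3,\qquad p_3(x)=x_3+x_4,\qquad p_4(x)=x_4.
\]
Every condition of section \ref{sec:model} holds except \eqref{idpref}. Agents
1 and 2 are nonpaternalistic because each agrees with the other. The state
$(0,0,-1,2)$ is a liberal successor of the origin, with $C=\{3\}$, yet agents
1 and 2 both dissent.

The second example explains why lemmas \ref{lem:gap} and \ref{lem:cont} have
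been included. Green's lemma 10 reduces \eqref{lhc} to \eqref{cart} by
asserting that the natural bijection from $X/\bigcap_jE_j$ to
$\prod_j(X/E_j)$ is a homeomorphism. Let $X$ be the plane, with the topology
generated by the Euclidean open sets and the set
\[
H=\{x: x_1>0,\ x_1+x_2\le0\},
\]
and let two agents have $v_j(x)=p_j(x)=x_j$. Every nonempty open set contains
a Euclidean disc, so $X$ is separable. The complement of the ray
$\{x_1>0,\ x_1+x_2=0\}$ is dense, retains its Euclidean topology, and is
connected, so $X$ is connected. An open set contains a segment of slope $-1$
centered at each of its points. Hence the coordinate projections are open,
\eqref{lhc} holds, and each $X/E_j$ is the ordinary real line. Conditions
\eqref{order}--\eqref{card} hold as well. But $H$ is open in
$X=X/(E_1\cap E_2)$ and is not open in the Euclidean plane, so the bijection
is not a homeomorphism. Lemma \ref{lem:cont} shows that utility is
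nevertheless continuous in the levels of interest, which is all that the
welfare argument needs.

\section*{References}

\refitem Bergstrom, T. (1999), ``Systems of Benevolent Utility Functions,''
\textsl{Journal of Public Economic Theory}, \textbf{1}, 71--100.

\refitem Debreu, G. (1954), ``Representation of a Preference Ordering by a
Numerical Function,'' in \textsl{Decision Processes}, R. Thrall, C. Coombs and
R. Davis, eds., Wiley: New York, 159--165.

\refitem Debreu, G. (1960), ``Topological Methods in Cardinal Utility
Theory,'' in \textsl{Mathematical Methods in the Social Sciences}, K. Arrow,
S. Karlin and P. Suppes, eds., Stanford University Press: Stanford, 16--26.

\refitem Eilenberg, S. (1941), ``Ordered Topological Spaces,''
\textsl{American Journal of Mathematics}, \textbf{63}, 39--45.

\refitem Fiedler, M., and V. Pt\'ak (1962), ``On Matrices with Non-positive
Off-diagonal Elements and Positive Principal Minors,'' \textsl{Czechoslovak
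Mathematical Journal}, \textbf{12}, 382--400.

\refitem Green, E. J. (2019), ``J. S. Mill's Liberal Principle and
Unanimity,'' arXiv:1903.07769. (First draft, 1994.)

\refitem Heifetz, A., E. Minelli and H. Polemarchakis (2023), ``Affective
Interdependence and Welfare,'' arXiv:2305.10165.

\refitem Mill, J. S. (1859), \textsl{On Liberty}, Parker: London.

\refitem Mor\'e, J., and W. Rheinboldt (1973), ``On $P$- and $S$-Functions and
Related Classes of $n$-Dimensional Nonlinear Mappings,'' \textsl{Linear
Algebra and its Applications}, \textbf{6}, 45--68.

\refitem Wakker, P. (1989), \textsl{Additive Representations of Preferences},
Kluwer: Dordrecht.

\refitem Wakker, P. (1991), ``Continuity of Transformations,'' \textsl{Journal
of Mathematical Analysis and Applications}, \textbf{162}, 1--6.

\end{document}
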